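\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\epsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oe}{\mathcal O_\epsilon}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Quasistatic droplets in percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hele-Shaw flow in a stationary ergodic domain with Neumann walls. Guillen and Kim proved uniform homogenization for uniformly separated, uniformly Lipschitz obstacles, and left percolation clusters open. We show that the wet set converges in measure, with no quantitative assumption on the geometry, whenever the effective diffusivity is nondegenerate. We give a necessary and sufficient condition for uniform convergence of the solutions and their free boundaries, and show that a Sobolev inequality with any exponent above $2$ suffices. Uniform homogenization follows for supercritical site percolation in every dimension. For the supercritical Poisson Boolean model, with any radius law of finite $d$-th moment, it holds if and only if $d\le3$.
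\end{abstract}

\maketitle

\section{Introduction}

Let $\OO\subset\R^d$, $d\ge2$, be a stationary ergodic open set and let $\Oe=\e\OO$. We study the one-phase Hele-Shaw problem
\begin{equation}\label{HS}
\left\{\begin{array}{rll}
-\Delta u^\e&=1&\text{in }\{u^\e>0\},\\
\partial_nu^\e&=0&\text{on }\partial\Oe,\\
u^\e_t&=|\nabla u^\e|^2&\text{on }\Oe\cap\partial\{u^\e>0\}.
\end{array}\right.
\end{equation}
The function $u^\e$ is the height of a droplet spreading between the walls $\partial\Oe$, and $\{u^\e>0\}$ is the wet set. If $\mu$ is the volume fraction of $\OO$ and $A$ its effective diffusivity, the expected limit is
\begin{equation}\label{HS0}
\left\{\begin{array}{rll}
-\dive(A\nabla u)&=\mu&\text{in }\{u>0\},\\
u_t&=\mu^{-1}A\nabla u\cdot\nabla u&\text{on }\partial\{u>0\}.
\end{array}\right.
\end{equation}
Guillen and Kim \cite[Theorem 2.6]{GK} proved that the heights and the free boundaries converge uniformly when $\R^d\setminus\OO$ consists of uniformly bounded, uniformly separated and uniformly Lipschitz obstacles. Here we determine when their conclusions hold without this hypothesis, and what remains true when they fail.

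\subsection{Motivation}
Two models are singled out in \cite[Examples 2.11, 2.12]{GK} as out of reach: site percolation, and the Poisson rain (or Boolean model), a union of balls with Poisson centers and independent radii. They turn out to behave differently. For $d\ge3$, two unit balls overlapping to depth $\delta$ are joined by a neck of conductance about $\delta^{(d-2)/2}$. Among $\e^{-d}$ balls the smallest depth is about $\e^d$. A ball attached only through such a neck needs a time of order $\e^{2-d(d-2)/2}$ to fill, which is small for $d=3$ and large for $d\ge4$. Theorem \ref{thm:perc} confirms this prediction in the whole supercritical phase.

\subsection{Background and contributions of this work}\mbox{}

\emph{Linear homogenization in irregular domains.} Convergence in $L^2$ for connected random structures, without extension operators, is due to Zhikov and Piatnitski \cite{ZP}. Section \ref{sec:linear} is a version of their theory. Coarse graining and extension with a loss of integrability appear in Armstrong and Dario \cite{AD} and Heida \cite{He}, and we use this idea in Section \ref{sec:perc}.

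\emph{Homogenization of free boundaries.} Kim and Mellet \cite{KM} treated the uniformly elliptic Hele-Shaw problem through the obstacle problem of Elliott and Janovsk\'y \cite{EJ}, and \cite{GK} follows this route. Rates for uniformly elliptic obstacle problems are in \cite{AF,AK}. We know of no earlier extension of \cite{GK} to percolation clusters.

\emph{Continuum percolation and growth models.} Takeuchi \cite{T1,T2} proved an invariance principle and a local limit theorem for reflecting diffusions under volume and isoperimetric conditions, which he verified for a modified Boolean cluster. Armstrong and Venkatraman \cite{AV} treat the graph Laplacian of a Poisson cloud, where there are no necks. Bazaes, Mielke and Mukherjee \cite{BMM} treat degenerate diffusions on the cluster and point out the additional difficulty of Neumann conditions. The importance of necks goes back to \cite{HFS}, and trapping is familiar for random conductances \cite{BBHK}. Deducing an outer bound from an inner bound and conservation of mass is a theme of internal DLA \cite{DLYY}.

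\emph{Contributions of this work.} Theorem \ref{thm:main} replaces the geometric hypothesis of \cite{GK} by a Sobolev inequality with an arbitrarily small gain of integrability. It also allows any bounded open initial base, where \cite{GK} requires a star shaped or $C^1$ one. Theorem \ref{thm:measure} gives convergence in measure without that inequality, and Theorem \ref{thm:iff} characterizes uniform convergence. Theorem \ref{thm:perc} settles the two percolation models. In particular, the uniform theorem is false for general stationary ergodic domains, even when $A$ is positive definite. We do not obtain rates.

\subsection{Outline of the paper}
Section \ref{sec:setup} contains the definitions and statements. Sections \ref{sec:elliptic} and \ref{sec:fb} draw the consequences of the Sobolev inequality. Sections \ref{sec:obstacle} and \ref{sec:hom} prove the three general theorems, using linear results proved independently in Section \ref{sec:linear}. Section \ref{sec:perc} treats percolation. The appendices construct the flow and prove the connectivity estimates.

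\section{Free boundary problems in ergodic domains}\label{sec:setup}

\subsection{Random domains}
Given an open set $O\subset\R^d$ and a measurable $E\subset\R^d$, let $H(E)$ be the space of $v\in H^1(O)$ that vanish a.e.\ on $O\setminus E$. Integrals, norms and level sets of such functions are taken in $O$, which will be $\Oe$ unless the context says otherwise.

\begin{DEF}
A nonempty connected open set $O$ is \emph{admissible} if the restrictions of $C_c^\infty(\R^d)$ are dense in $H^1(O)$, and for each ball $B$ there is a finite $C(O,B)$ with $\|v\|_2\le C(O,B)\|\nabla v\|_2$ on $H(B)$.
\end{DEF}

No uniformity or integrability of $C(O,B)$ is required. By Rellich's theorem, every unbounded connected open set with locally Lipschitz boundary is admissible.

We write $-\Delta v=f$ in $E$ if $\int\nabla v\cdot\nabla\zeta=\int f\zeta$ for all $\zeta\in H(E)$. This includes the Neumann condition. For bounded $E$, let $G_E^\e f$ be the solution in $H(E)$ and let $\tau^\e_E=G^\e_E1$ be the height of the droplet with base $E$. By \emph{comparison} we mean testing with the positive part of a difference. If $v\in H(E)$ solves $-\Delta v=f$ in $E$, then testing with $\min\{(v-k)_+/\sigma,1\}$ and letting $\sigma\to0$ gives
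\begin{equation}\label{kato}
\int_{\{v>k\}}f\ge0\qquad(k\ge0).
\end{equation}
Functions with bounded Laplacian are $C^1$ and $W^{2,2}_{\rm loc}$ away from the walls, and pointwise statements refer to this representative.

Let $(T_x)_{x\in\R^d}$ be a measurable, measure preserving, ergodic action on a probability space $(\Omega,\PP)$.

\begin{hyp}\label{h1}
There is an event $\Omega_0$ such that $\OO(\omega)=\{x:T_x\omega\in\Omega_0\}$, and $\OO$ is almost surely admissible.
\end{hyp}

Let $\mu=\PP(\Omega_0)>0$. By the ergodic theorem, almost surely $|E\cap\Oe|\to\mu|E|$ for all bounded measurable $E$. Let $\mathcal S$ be the span of the functions $\psi(\omega)=\int\kappa(x)h(T_{-x}\omega)\,dx$ with $\kappa\in C_c^\infty(\R^d)$ and $h\in L^\infty(\Omega)$. Their realizations $\psi(T_x\omega)$ are smooth and bounded, with gradient $D\psi(T_x\omega)$, where $D\psi=\int\nabla\kappa(x)h(T_{-x}\omega)\,dx$. The effective diffusivity is the symmetric matrix given by the usual formula
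\begin{equation}\label{defA}
A\xi\cdot\xi=\inf_{\psi\in\mathcal S}\E\big[\I_{\Omega_0}|\xi+D\psi|^2\big].
\end{equation}
We put $\LL=\mu^{-1}\dive(A\nabla\,\cdot\,)$. When $A>0$, the objects without the index $\e$ refer to $\LL$ in $\R^d$.

We say that $v^\e\to v$ uniformly if $\|v^\e-v\|_{L^\infty(\Oe)}\to0$, and in measure if $|\{x\in\Oe:|v^\e-v|>\delta\}|\to0$ for all $\delta>0$. The half-relaxed limits $v^*$ and $v_*$ at a point are the upper and lower limits of $v^\e$ as $\e\to0$ and the argument tends to that point within $\Oe$.

\subsection{Weak solutions of the free boundary problem}
Let $D_0$ be a nonempty bounded open set and $D_0^\e=D_0\cap\Oe$. In a general admissible domain we do not know that the droplet stays bounded, so we fix a ball $U\supset\overline{D_0}$, outside of which the height is zero. Let $w^\e(\cdot,t)$ be the minimizer in $H(U)$ of
\begin{equation}\label{energy}
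\int\tfrac12|\nabla w|^2-\I_{D_0}w+e^{-t}w_+ .
\end{equation}
For $0\le s<t$ set
\[
D^\e_t=\{w^\e(\cdot,t)>0\},\qquad\Gamma_t^\e=\Oe\cap\partial D_t^\e,\qquad
u^\e_{s,t}=\frac{w^\e(\cdot,t)-w^\e(\cdot,s)}{e^{-s}-e^{-t}} .
\]

\begin{prop}\label{prop:flow}
The function $w^\e$ is nonnegative, the sets $D^\e_t$ increase for $t\ge0$, and
\begin{gather}
-\Delta w^\e=\I_{D_0}-e^{-t}\I_{D^\e_t}\quad\text{in }U,\label{obst}\\
|D_t^\e|\le e^t|D^\e_0|,\quad\text{with equality if }\overline{D^\e_t}\subset U,\label{vol}\\
\tau^\e_{D^\e_s}\le u^\e_{s,t}\le\tau^\e_{D^\e_t},\qquad-\Delta u^\e_{s,t}=1\ \text{ in }D_s^\e.\label{sand}
\end{gather}
\end{prop}

This is proved in Appendix \ref{app:flow}. By \eqref{sand}, $w^\e$ is a convex function of $1-e^{-t}$. We define the \emph{solution} of \eqref{HS} by $u^\e(\cdot,t)=\lim_{s\uparrow t}u^\e_{s,t}$, so that
\begin{equation}\label{mono}
w^\e(\cdot,t)=\int_0^te^{-s}u^\e\,ds,\qquad u^\e(\cdot,s)\le u^\e_{s,t}\le u^\e(\cdot,t)\quad(0<s<t).
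\end{equation}
The exponential weight is borrowed from Mellet, Perthame and Quir\'os \cite{MPQ}. Appendix \ref{app:flow} also shows that $u^\e$ is the solution considered in \cite{GK} as long as the droplet stays away from $\partial U$.

If $A>0$, the same construction for $\LL$ gives $w$, $D_t$, $u_{s,t}$ and the solution $u$ of \eqref{HS0}. \emph{We always fix $T>0$ and take $U$ with $\overline{D_T}\subset U$}, which is true of all sufficiently large balls. Then $w$ is continuous on $\R^d\times[0,T]$ and $w(\cdot,t)\in W^{2,2}(\R^d)$. The function $u$ is lower semicontinuous, and $\overline u$ denotes its upper semicontinuous envelope. A time $t\in(0,T)$ is \emph{regular} if $u(\cdot,t)=\overline u(\cdot,t)$ a.e.\ and $|B\setminus D_t|>0$ for every open ball $B$ meeting $\partial D_t$. All but countably many times are regular (Lemma \ref{lem:limit}).

\subsection{Main results}

\begin{DEF}\label{def:unif}
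The flow from $D_0$ \emph{homogenizes uniformly} if the following hold for all $T$ and $U$ as above.
\begin{enumerate}
\item If $t<T$, $K\subset D_t$ is compact and $\delta>0$, then $K\cap\Oe\subset D_t^\e\subset D_t+B_\delta$ for small $\e$. The free boundaries $\{(x,t):x\in\Gamma_t^\e\}$ converge to $\{(x,t):x\in\partial D_t\}$ in the Hausdorff sense, locally in $0<t<T$. If $t$ is regular and $t_\e\to t$, then $\Gamma^\e_{t_\e}\to\partial D_t$ in the Hausdorff distance.
\item For $p<\infty$ we have $\|u^\e-u\|_{L^p(\Oe\times(0,T))}\to0$, and $\|u^\e(\cdot,t_\e)-u(\cdot,t)\|_{L^p(\Oe)}\to0$ if $t$ is regular and $t_\e\to t$.
\item The space-time half-relaxed limits of $u^\e$ satisfy $u\le u_*\le u^*\le\overline u$ for $0<t<T$.
\item If $u$ is continuous, then $u^\e\to u$ uniformly, locally uniformly in $0<t<T$.
\end{enumerate}
\end{DEF}

\begin{rem}
These are the four conclusions of \cite[Theorem 2.6]{GK}, except that no times are excluded in the wording there. At an irregular time, for instance when a dry hole closes, the limit itself jumps, and we assert only the space-time statements and the inclusions. By (1), for $t<T$ and small $\e$ the droplet does not reach $\partial U$, so it solves \eqref{HS} in all of $\Oe$.
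\end{rem}

\begin{hyp}\label{h2}
There is $q>2$ such that almost surely, for some $C(\omega)$ and all small $\e$,
\begin{equation}\label{sob}
\|v\|_{L^q(\Oe)}\le C\|\nabla v\|_{L^2(\Oe)}\qquad\text{for all }v\in H(B_1).
\end{equation}
\end{hyp}

By scaling, $B_1$ can be replaced by any ball. The connected perforated domains of \cite{GK} satisfy this assumption, by the extension operator in the proof of \cite[Proposition 3.3]{GK}.

\begin{thm}\label{thm:main}
Under Assumptions \ref{h1} and \ref{h2} we have $A>0$, and almost surely the flow from every bounded open $D_0$ homogenizes uniformly.
\end{thm}

\begin{thm}\label{thm:measure}
Suppose that Assumption \ref{h1} holds and $A>0$. Almost surely, for every bounded open $D_0$,
\[
\sup_{t\le T}\big|D^\e_t\,\triangle\,(D_t\cap\Oe)\big|\to0 .
\]
Moreover $w^\e(\cdot,t)\to w(\cdot,t)$ in measure for $t\le T$, and $u^\e(\cdot,t)\to u(\cdot,t)$ in measure at regular times.
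\end{thm}

Uniform convergence can be tested on two families of droplets.
\begin{itemize}
\item[(E)] For every ellipsoid $E$, $\tau^\e_E\to\tau_E$ uniformly.
\item[(N)] For all $x$ and $r>0$ there is $t_0>0$ such that, for small $\e$, the flow from $B_{2r}(x)\setminus\overline{B_r(x)}$, with $U=B_{3r}(x)$, leaves $B_{r/2}(x)$ dry at time $t_0$.
\end{itemize}

\begin{thm}\label{thm:iff}
Suppose that Assumption \ref{h1} holds and $A>0$. For almost every $\omega$, the flow homogenizes uniformly from every bounded open $D_0$ with $|\partial D_0|=0$ if and only if (E) and (N) hold. Conclusions (2)--(4) hold for all such $D_0$ if and only if (E) holds.
\end{thm}

\subsection{Examples}

\begin{ex}\emph{Site percolation.} Keep each closed cube of a uniformly shifted unit grid independently with probability $\mathsf p>\mathsf p_c(\Z^d)$, the site percolation threshold. Let $X$ be the interior of the union of the kept cubes.
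\end{ex}

\begin{ex}\emph{Poisson rain.} Let $\nu$ be a probability measure on $(0,\infty)$ with $\int r^d\,d\nu<\infty$. Let $X$ be the union of the open balls $B_r(x)$, where $(x,r)$ runs over a Poisson process of intensity $\lambda\,dx\,d\nu$ and $\lambda$ exceeds the percolation threshold $\lambda_c(\nu)$. (Without the moment condition $X=\R^d$.)
\end{ex}

In both cases $X$ has a unique unbounded component $\OO$ (see \cite{MR} for the rain).

\begin{thm}\label{thm:perc}
In both examples and for all $d\ge2$, Assumption \ref{h1} holds and $A>0$, so Theorem \ref{thm:measure} applies. Moreover:
\begin{itemize}
\item[(a)] Assumption \ref{h2}, and hence uniform homogenization, holds for site percolation with $d\ge2$ and for the Poisson rain with $d=2,3$.
\item[(b)] For the Poisson rain with $d\ge4$, let $D_0$ be any base and $0<t\le T$. Almost surely $\|u^\e(\cdot,t)\|_{L^p(\Oe)}\to\infty$ for all $2<p\le\infty$. For every ball $B\subset D_t\setminus\overline{D_0}$ we have $\PP(\Gamma^\e_t\cap B\ne\emptyset)\to1$.
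\end{itemize}
\end{thm}

Thus for the rain in $d\ge4$, when $D_0$ is a ball, each of (1)--(4) fails almost surely.

\subsection{Strategy}
At each time, \eqref{obst} is an obstacle problem with a prescribed source. Comparing $w^\e$ with the solution of a linear problem shows that the droplet fills most of $D_t$. By \eqref{vol} it then has almost no volume left to go elsewhere. The Sobolev inequality turns convergence in measure into uniform convergence, and an energy iteration excludes thin wet fingers. No Harnack inequality or barrier is needed for this. The heights converge because they are derivatives of convex functions.

\section{Elliptic estimates in $\Oe$}\label{sec:elliptic}

Here and in Lemma \ref{lem:dry} we assume that \eqref{sob} holds on $H(U)$ for small $\e$. We use De Giorgi's iteration: if $\alpha>0$, $a_j\ge0$ and
\begin{equation}\label{iter}
a_{j+1}\le C^{j+1}a_j^{1+\alpha},
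\end{equation}
then $a_j\to0$ provided $a_0$ is small in terms of $C$ and $\alpha$. Given a ball $B_{2r}(x)$, let $B^j$ be the concentric ball of radius $r(1+2^{-j})$. Let $\eta_j$ be a cutoff supported in $B^j$, equal to $1$ on $B^{j+1}$, with $|\nabla\eta_j|\le C2^j/r$.

\begin{lem}\label{lem:DG}
We have $\|\tau_U^\e\|_\infty\le C$ for small $\e$. If $0\le v^\e\in H(U)$, $|\Delta v^\e|\le1$ in $U$, and $v^\e$ converges in measure to a nonnegative $v\in C_c(U)$, then $v^\e\to v$ uniformly.
\end{lem}

\begin{proof}
Write $\tau=\tau_U^\e$ and $a(k)=|\{\tau>k\}|$. Testing with $(\tau-k)_+$ gives
\[
\|(\tau-k)_+\|_q^2\le C\int(\tau-k)_+\le C\|(\tau-k)_+\|_q\,a(k)^{1-1/q}.
\]
Hence $a(l)\le C(l-k)^{-q}a(k)^{q-1}$ for $l>k\ge0$. The numbers $M^{-q/(q-2)}a(M-2^{-j}M)$ satisfy \eqref{iter} with $\alpha=q-2$, so $\tau\le M$ for a large $M$ independent of $\e$.

By comparison $v^\e\le M$. Fix $\delta>0$ and choose $r$ so that $v$ oscillates by less than $\delta$ on each ball $B_{2r}(x)$. Let $h=v^\e-v(x)-2\delta$, or else, if $v(x)>\delta$, let $h=v(x)-2\delta-v^\e$. In the second case $B_{2r}(x)\subset U$. Put $h_j=(h-\delta+2^{-j}\delta)_+$ and $a_j=|\{h_j>0\}\cap B^j|$. In both cases $\eta_j^2h_j\in H(U)$, and testing with it gives
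\[
(2^{-j-1}\delta)^2a_{j+1}^{2/q}\le C\int|\nabla(\eta_jh_j)|^2\le C\int\big(\eta_j^2h_j+|\nabla\eta_j|^2h_j^2\big)\le C4^ja_j .
\]
Since $a_0\to0$ as $\e\to0$, we get $h\le\delta$ in $B_r(x)$ for small $\e$. If $v(x)\le\delta$, the lower bound $v^\e\ge0$ suffices. Thus $|v^\e-v|\le4\delta$ in $B_r(x)$, and finitely many such balls cover $\overline U$.
\end{proof}

\section{Weak estimates on the free boundary}\label{sec:fb}

The role of nondegeneracy is played by the following property.
\begin{itemize}
\item[(D)] For each ball $B_{2r}(x)$ disjoint from $D_0$ there is $\gamma>0$ such that, for small $\e$ and all $t\le T$, if $w^\e(\cdot,t)\le\gamma$ in $B_{2r}(x)$ then $w^\e(\cdot,t)=0$ in $B_{r/2}(x)$.
\end{itemize}
We prove it by an energy method in the spirit of \cite{ADS}.

\begin{lem}\label{lem:dry}
The Sobolev inequality \eqref{sob} implies (D).
\end{lem}

\begin{proof}
Let $v=w^\e(\cdot,t)$ and $a_j=\int_{B^j}v^2$. Testing \eqref{obst} with $\eta_j^2v$ gives
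\[
\int|\nabla(\eta_jv)|^2+e^{-t}\int\eta_j^2v=\int|\nabla\eta_j|^2v^2\le C4^ja_j .
\]
So both $\|v\|_{L^1(B^{j+1})}$ and $\|v\|^2_{L^q(B^{j+1})}$ are at most $C4^ja_j$. Define $\alpha\in(0,1)$ by $\frac12=\alpha+\frac{1-\alpha}q$. By H\"older's inequality,
\[
a_{j+1}\le(C4^ja_j)^{2\alpha}(C4^ja_j)^{1-\alpha}=(C4^ja_j)^{1+\alpha}.
\]
Since $a_0\le\gamma^2|B_{2r}|$, for small $\gamma$ we get $v=0$ in $B_r(x)$.
\end{proof}

We also record some facts about the limit problem.

\begin{lem}\label{lem:limit}
Let $A>0$ and $0<t<T$.
\begin{itemize}
\item[(a)] $u(\cdot,t)=\sup_{s_1<s_2<t}u_{s_1,s_2}$ and $\overline u(\cdot,t)=\inf_{t<r_1<r_2}u_{r_1,r_2}$.
\item[(b)] If $B$ is an open ball, $s<t$ and $|B\setminus D_s|=0$, then $B\subset D_t$.
\item[(c)] All but countably many times are regular.
\item[(d)] For each $\delta>0$ we have $D_s\subset D_0+B_\delta$ for small $s$.
\end{itemize}
\end{lem}

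\begin{proof}
The first formula in (a) follows from convexity. The infimum in the second is upper semicontinuous in $(x,t)$, is at least $u$, and equals $\lim_{r\downarrow t}u(\cdot,r)$. So it is $\overline u$. In (b), $u_{s,t}\ge0$ solves $-\LL u_{s,t}=1$ in $B$, and is therefore positive there. For (c), the monotone function $t\mapsto\int u(\cdot,t)$ has right limit $\int\overline u(\cdot,t)$ and countably many jumps. By (b), each rational ball violates the second condition of regularity at most once. Part (d) follows from Lemma \ref{lem:dry}, applied to $\LL$ in $\R^d$, because $w(\cdot,s)\to0$ uniformly as $s\to0$.
\end{proof}

\section{Convergence of the obstacle problems}\label{sec:obstacle}

The following linear statement is proved in Section \ref{sec:linear}.

\begin{prop}\label{prop:linear}
Under Assumption \ref{h1}, the following hold almost surely.
\begin{itemize}
\item[(a)] For each $\phi\in C_c^\infty(\R^d)$ there are smooth $\phi^\e$, supported in $\supp\phi$, such that $\phi^\e\to\phi$ uniformly, $\int_{\Oe}|\nabla\phi^\e|^2\to\int_{\R^d}A\nabla\phi\cdot\nabla\phi$, and, uniformly over $\zeta\in H^1(\Oe)$,
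\begin{equation}\label{test}
\Big|\int_{\Oe}\nabla\phi^\e\cdot\nabla\zeta+\zeta\,\LL\phi\Big|\le o(1)\,\|\zeta\|_{H^1(\Oe)} .
\end{equation}
\item[(b)] Let $A>0$. If $\zeta^\e\in H(U)$, $|\zeta^\e|\le1$ and $\|\nabla\zeta^\e\|_2\to0$, then $\|\zeta^\e\|_1\to0$.
\item[(c)] Let $A>0$ and $\phi\in W^{2,2}(\R^d)\cap C_c(U)$. If $f^\e$ is bounded and $\|f^\e+\LL\phi\|_{L^1(\Oe\cap U)}\to0$, then $G_U^\e f^\e\to\phi$ in measure.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Fix $t\in(0,T]$ and omit it from $w^\e$ and $w$. Let $z^\e=G^\e_U(-\LL w)$. Then $z^\e\to w$ in measure by Proposition \ref{prop:linear}(c), and
\[
-\Delta(z^\e-w^\e)=e^{-t}(\I_{D_t^\e}-\I_{D_t})\quad\text{in }U.
\]
Let $\delta>0$ and $S=\{z^\e-w^\e>\delta\}$. By \eqref{kato},
\[
|(S\cap D_t)\setminus D_t^\e|\le|S\setminus D_t|\le|\{z^\e-w>\delta\}|\to0 .
\]
A point of $\Oe\setminus D_t^\e$ at which $w>2\delta$ lies in $(S\cap D_t)\setminus D^\e_t$ or in $\{w-z^\e\ge\delta\}$. Letting $\e\to0$ and then $\delta\to0$ gives $|(D_t\cap\Oe)\setminus D_t^\e|\to0$. On the other hand, by \eqref{vol},
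\[
\limsup|D^\e_t|\le\mu e^t|D_0|=\mu|D_t|=\lim|D_t\cap\Oe| .
\]
So the measure of the symmetric difference tends to zero. This is uniform in $t$, because the sets increase and $|D_t|$ is continuous. Now \eqref{obst} and Proposition \ref{prop:linear}(c) give $w^\e\to w$ in measure. Hence $u^\e_{s,t}\to u_{s,t}$ in measure, and the last assertion follows from \eqref{mono} and Lemma \ref{lem:limit}(a).
\end{proof}

The next lemma says that the walls alone cannot separate a wet region from a dry one.

\begin{lem}\label{lem:cross}
In the setting of Theorem \ref{thm:measure}, let $t_\e\to t$ and let $B$ be a ball with $0<|B\cap D_t|<|B|$. Then $\Gamma^\e_{t_\e}$ meets $B$ for small $\e$.
\end{lem}

\begin{proof}
Otherwise, along a sequence, $D^\e_{t_\e}\cap B$ is a union of components of $\Oe\cap B$. Let $\phi,\eta\in C_c^\infty(B)$ with $\eta=1$ near $\supp\phi$. Then $\zeta=\eta\I_{D^\e_{t_\e}}$ is bounded in $H^1(\Oe)$ and $\nabla\phi^\e\cdot\nabla\zeta=0$. By \eqref{test} and Theorem \ref{thm:measure}, $\int_{D_t}\LL\phi=0$. By Weyl's lemma, $\I_{D_t}$ agrees a.e.\ in $B$ with a continuous function, which is impossible.
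\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{From $w^\e$ to the height and the free boundary}

\begin{prop}\label{prop:upgrade}
In the setting of Theorem \ref{thm:measure}, suppose that $\tau^\e_U\le C$ for small $\e$ and that $w^\e(\cdot,t)\to w(\cdot,t)$ uniformly for each $t\le T$. Then (2)--(4) of Definition \ref{def:unif} hold. If (D) holds, so does (1).
\end{prop}

\begin{proof}
Let $t_\e\to t$ and $s_1<s_2<t<r_1<r_2$. For small $\e$, \eqref{mono} gives $u^\e_{s_1,s_2}\le u^\e(\cdot,t_\e)\le u^\e_{r_1,r_2}$. The two bounds converge uniformly to the continuous functions $u_{s_1,s_2}$ and $u_{r_1,r_2}$. Lemma \ref{lem:limit}(a) now gives (3), and hence (4). At a regular time, $u_{r_1,r_2}-u_{s_1,s_2}$ can be made small in $L^p$. This gives the second part of (2). The first follows by dominated convergence, since $u^\e\le\tau_U^\e$.

Suppose that $x\in D_t$ and $t>0$. Then $w(x,s)>0$ for some $s<t$, so a neighborhood of $x$ is wet from time $s$ on, for small $\e$. Suppose instead that $x\notin\overline{D_t}$, and take $B_{2r}(x)$ disjoint from $D_t$. For some $s>t$ we have $w(\cdot,s)\le\gamma/2$ in this ball, so by (D) the ball $B_{r/2}(x)$ is dry up to time $s$ for small $\e$. By compactness we obtain the two inclusions in (1). We also see that every limit point $(x,t)$ of the free boundaries, with $0<t<T$, has $x\in\partial D_t$.

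Conversely, let $B$ be a ball centered on $\partial D_t$. For $s<t$ close to $t$ we have $|B\cap D_s|>0$, and $|B\setminus D_s|>0$ by Lemma \ref{lem:limit}(b). By Lemma \ref{lem:cross}, $\Gamma_s^\e$ meets $B$ for small $\e$. If $t$ is regular, that lemma shows that $\Gamma^\e_{t_\e}$ meets $B$ as well. Both Hausdorff limits follow by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{sob} to the functions $\phi^\e$ of Proposition \ref{prop:linear}(a). In the limit,
\begin{equation}\label{sobA}
\|\phi\|^2_{L^q(\R^d)}\le C\int A\nabla\phi\cdot\nabla\phi\qquad\text{for }\phi\in C_c^\infty(B_1).
\end{equation}
If $A\xi=0$ with $\xi\ne0$, compress $\phi$ by a factor $\delta$ in the direction $\xi$. The two sides scale like $\delta^{2/q}$ and $\delta$, which is absurd for small $\delta$. So $A>0$. Theorem \ref{thm:measure} and Lemma \ref{lem:DG} give the uniform convergence of $w^\e$. Lemma \ref{lem:dry} and Proposition \ref{prop:upgrade} finish the proof.
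\end{proof}

\subsection{The necessary and sufficient condition}
We use the perturbed test function method of Evans \cite{Ev}.

\begin{lem}\label{lem:visc}
Assume (E). Let $v^\e\in H(U)$ be uniformly bounded, with $-\Delta v^\e=f^\e\in L^\infty$ in $U$. Suppose that $\phi$ is $C^2$ and that $v^*-\phi$ has a local maximum at $x\in U$. Then along a sequence $\e\to0$ there are $x_\e\in\Oe$ with
\[
x_\e\to x,\qquad v^\e(x_\e)\to v^*(x),\qquad\liminf f^\e(x_\e)\ge-\LL\phi(x).
\]
\end{lem}

\begin{proof}
We may assume $\phi(x)=v^*(x)$. Let $P$ be the second order Taylor polynomial of $\phi$ at $x$, plus $\sigma|\cdot-x|^2$ with $\sigma>0$. For each small $r$ there is $\kappa\in(0,\sigma)$ with $v^*-P\le-3\kappa$ on $\overline{B_r(x)}\setminus B_{r/2}(x)$. Write $P$ as a difference of two strictly concave quadratics that are positive on $B_r(x)$. On its positivity set $E$, each of them is a multiple of $\tau_E$. So (E) provides $P^\e\in H^1(\Oe)$ with $\Delta P^\e=\LL P$ in $B_r(x)$ and $P^\e\to P$ uniformly there.

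For small $\e$, the function $\zeta=(v^\e-P^\e+\kappa)_+\I_{B_r(x)}$ vanishes outside $B_{r/2}(x)$, so it belongs to $H(B_r(x))$. It is nonzero along a sequence, and then $0<\int|\nabla\zeta|^2=\int(f^\e+\LL P)\zeta$. Hence at some point of $B_r(x)$ we have $v^\e>P^\e-\kappa$ and $f^\e>-\LL P$. Let $\sigma,r\to0$ along a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
\emph{Step 1: (E) implies (2)--(4).} By (E), $\tau_U^\e$ is bounded. Fix $t$ and omit it. Since $0\le w^\e\le\tau^\e_U$, the limits $w^*$ and $w_*$ vanish outside $U$. Let $w_\sigma$ be the mollification of $w$ at a small scale $\sigma$. As $|\partial D_0|=0$, there are smooth $h_\sigma$ with $0<h_\sigma\le2$, with $h_\sigma>1$ on $\partial D_0+B_\sigma$, and with $h_\sigma\to0$ a.e. The functions $\phi^\pm=w_\sigma\pm G_Uh_\sigma$ tend to $w$ uniformly, and for $x\in U$,
\begin{align*}
-\LL\phi^+(x)&>\I_{\overline{D_0}}(x)-e^{-t},\\
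-\LL\phi^-(x)&<\I_{D_0}(x)-e^{-t}\quad\text{if }B_\sigma(x)\subset D_t .
\end{align*}
If $w^*-\phi^+$ had a positive maximum, the points $x_\e$ of Lemma \ref{lem:visc} would be wet. Then $-\Delta w^\e(x_\e)=\I_{D_0}(x_\e)-e^{-t}$, contradicting the first inequality. Next, $-\Delta w^\e\ge\I_{D_0}-e^{-t}$ throughout $U$. Lemma \ref{lem:visc} applied to $-w^\e$ shows that $\phi^--w_*$ can have a positive maximum only where $B_\sigma(x)\not\subset D_t$. At such points $\phi^-\le w_\sigma$ is uniformly small. Letting $\sigma\to0$ gives $w^*\le w\le w_*$. So $w^\e\to w$ uniformly, and Proposition \ref{prop:upgrade} applies.

\emph{Step 2: (E) and (N) imply (D), and hence (1).} Let $b^\e$ be $e^{-T}$ times the minimizer of \eqref{energy} for the annulus in (N), at a small time $t_0$. It is nonnegative, vanishes in $B_{r/2}(x)$, and satisfies $\Delta b^\e\le e^{-T}$ in $B_{3r}(x)$. By Step 1 there is $\gamma>0$ with $b^\e\ge\gamma$ on $B_{7r/4}(x)\setminus B_{5r/4}(x)$ for small $\e$. If $w^\e\le\gamma$ in $B_{2r}(x)$, then $(w^\e-b^\e)_+\I_{B_{3r/2}(x)}$ is a test function. Where it is positive, $\Delta w^\e=e^{-t}\ge\Delta b^\e$. So it vanishes, which proves (D).

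\emph{Step 3: necessity.} Conclusion (1) and Lemma \ref{lem:limit}(d) give (N). Suppose that (3) holds for an ellipsoid $D_0=E$, and let $E'$ be a slightly dilated concentric copy. Choose $t$ with $D_{3t}\subset E'$. Then $\tau_E\le u(\cdot,t)$ and $\overline u(\cdot,2t)\le\tau_{E'}$ by \eqref{sand}. By (3) and \eqref{mono}, the function $z^\e=u^\e_{t,2t}$ satisfies $\tau_E-o(1)\le z^\e\le\tau_{E'}+o(1)$ uniformly. Since $z^\e\ge0$ and $-\Delta z^\e=1$ in $E$, comparison gives
\[
z^\e-\sup_{\Oe\setminus E}z^\e\le\tau^\e_E\le z^\e .
\]
Letting $\e\to0$ and then $E'\downarrow E$ proves (E).
\end{proof}

\section{Linear stochastic homogenization without extensions}\label{sec:linear}

In this section, functions on $\Omega$ are restricted to $\Omega_0$ and extended by zero, and $f^\e(x)=f(T_{x/\e}\omega)$. For $F\in L^2(\Omega_0)^d$ and $b\in L^2(\Omega_0)$, write $\dive F=b$ if $\E[F\cdot D\psi+b\psi]=0$ for all $\psi\in\mathcal S$. For $\psi$ built from $\kappa$ and $h$, this expectation equals
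\[
\E\Big[h\int\big(F(T_x\omega)\cdot\nabla\kappa+b(T_x\omega)\kappa\big)dx\Big].
\]
So the inner integral vanishes almost surely for a countable dense set of $\kappa$. By admissibility, almost surely
\begin{equation}\label{div}
\int b^\e\zeta=-\e\int F^\e\cdot\nabla\zeta
\end{equation}
for all $\e$ and all $\zeta\in H^1(\Oe)$ with bounded support. The next lemma is the approximation property underlying \cite{ZP}.

\begin{lem}\label{lem:dense}
Divergences are dense in $\{b\in L^2(\Omega_0):\E b=0\}$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the closure of $\{(\psi,D\psi):\psi\in\mathcal S\}$ in $L^2(\Omega_0)^{1+d}$. For $\sigma>0$, the Riesz theorem gives $(a_\sigma,F_\sigma)\in\mathcal H$ with $\E[\sigma a_\sigma\psi+F_\sigma\cdot D\psi]=\E[b\psi]$ for all $\psi$. Thus $b-\sigma a_\sigma$ is a divergence and $\E a_\sigma=0$. The energy identity gives $\|\sigma a_\sigma\|\le\|b\|$ and $\|\sigma F_\sigma\|^2\le\sigma\|b\|^2$. As $\sigma\to0$, every weak limit point of $\sigma(a_\sigma,F_\sigma)$ therefore has the form $(a,0)\in\mathcal H$ with $\E a=0$. By Fubini's theorem, the realization of $a$ has zero gradient in the connected set $\OO$, so it is constant there. By the ergodic theorem the constant is zero. So $b$ is in the weak closure of the subspace of divergences, which is its closure.
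\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
(a) Let $J_i$ be the projection of $e_i$ on the orthogonal complement of $D\mathcal S$ in $L^2(\Omega_0)^d$. Then $\dive J_i=0$, and $\E[J_i\cdot e_j]=A_{ij}$ by \eqref{defA}. For each $n$, choose $\psi_i\in\mathcal S$ and, by Lemma \ref{lem:dense}, $b_{ij}=\dive F_{ij}$ such that in $L^2(\Omega_0)$
\[
\|e_i+D\psi_i-J_i\|\le\tfrac1n,\qquad\|J_i\cdot e_j-\mu^{-1}A_{ij}-b_{ij}\|\le\tfrac1n .
\]
We work on the event where \eqref{div} and the ergodic theorem hold for these countably many functions and their squares. Let $\phi^\e=\phi+\e\psi_i^\e\partial_i\phi$, summing over repeated indices. Write $\approx$ for equality up to $(C_\phi/n+o(1))\|\zeta\|_{H^1}$. Using \eqref{div} for $J_i$,
\[
\int\nabla\phi^\e\cdot\nabla\zeta\approx\int\partial_i\phi\,J_i^\e\cdot\nabla\zeta=-\int\zeta\,(J_i^\e\cdot e_j)\,\partial_{ij}\phi\approx-\int\zeta\,\LL\phi-\int b_{ij}^\e\,\zeta\,\partial_{ij}\phi .
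\]
By \eqref{div}, the last integral is $O(\e)\|\zeta\|_{H^1}$. Letting $n\to\infty$ slowly as $\e\to0$, we obtain \eqref{test} together with the uniform convergence of $\phi^\e$. The choice $\zeta=\phi^\e$ shows that the energies are bounded and converge to $-\mu\int_{\R^d}\phi\,\LL\phi$.

(b) Choose $\phi\in C_c^\infty(\R^d)$ with $\LL\phi=1$ in $U$, and take $\zeta=|\zeta^\e|$ in \eqref{test}.

(c) By mollification and a diagonal argument, there are again $\phi^\e\in C_c^\infty(U)$ that converge uniformly to $\phi$ and satisfy \eqref{test}. Let $\zeta^\e$ be $G^\e_Uf^\e-\phi^\e$ truncated at $\pm1$. Then
\[
\|\nabla\zeta^\e\|_2^2=\int f^\e\zeta^\e-\int\nabla\phi^\e\cdot\nabla\zeta^\e\le o(1)\big(1+\|\nabla\zeta^\e\|_2\big),
\]
and (b) gives the conclusion.
\end{proof}

\section{Percolation clusters}\label{sec:perc}

Both models are stationary and ergodic, and we first check admissibility. The rain is locally finite. By Sard's theorem, almost surely the spheres through any common point have linearly independent normals there. Some direction then points into all the corresponding balls, so $\partial\OO$ is locally Lipschitz. For site percolation, Rellich's theorem applies cube by cube. The $(d-2)$-skeleton of the grid has zero capacity, and away from it the boundary is flat, which gives the density of smooth functions.

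The probabilistic input is the following, proved in Appendix \ref{app:conn}.

\begin{prop}\label{prop:conn}
In both examples there are $\eta\in(0,1)$ and random sets $Y\subset X'$, jointly stationary with $X$, such that $Y\subset\OO$ and $X'+B_\eta\subset X$. For the rain, each $B_\eta(y)$ with $y\in X'$ lies in a single ball of the process. For every $k$, with probability $1-O(n^{-k})$:
\begin{itemize}
\item[(G1)] $Y$ meets $B_n$;
\item[(G2)] any two points of $Y\cap B_{2n}$ are joined by a path in $X'\cap B_{4n}$;
\item[(G3)] each point of $\OO\cap B_d$ is joined to $Y$ by a path in $X\cap B_{2n}$.
\end{itemize}
\end{prop}

In this section we work in $\OO$, at the scale $R=1/\e$.

\subsection{Coarse graining}
For $z\in\Z^d$, let $n(z)\ge d$ be the least integer from which on (G1)--(G3) hold around $z$. It has all moments, so almost surely $\max_{|z|\le R}n(z)=R^{o(1)}$. Choose $y_z\in Y\cap B_{n(z)}(z)$. We call $B_\eta(y_z)$ the \emph{anchor} of $z$, and we let $\bar v(z)$ be the average of $v$ over it.

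\begin{lem}\label{lem:coarse}
Let $q>2$ and $1/q>1/2-1/d$. Almost surely, for large $R$ and all $v\in H(B_R)$,
\begin{equation}\label{coarse}
\|\bar v\|_{\ell^q(\Z^d)}\le C(\omega)R^{1+d/q-d/2}\|\nabla v\|_2 .
\end{equation}
Moreover $A>0$. If $d\ge3$, then $|\bar v(0)|\le C(\omega)\|\nabla v\|_2$ for all $v\in H^1(\OO)$ with bounded support.
\end{lem}

\begin{proof}
Suppose that $n\ge n(z)$ and $y_{z'}\in B_{2n}(z)$. On the path given by (G2), choose a shortest sequence of points from $y_z$ to $y_{z'}$ with steps at most $\eta$. Nonconsecutive points are more than $\eta$ apart. So the balls of radius $\eta$ around them have bounded overlap, and there are at most $Cn^d$ of them. Poincar\'e's inequality in these balls gives
\begin{equation}\label{chain}
|\bar v(z)-\bar v(z')|^2\le Cn^d\int_{B_{5n}(z)}|\nabla v|^2 .
\end{equation}
For neighbors $z'$ of $z$ we may take $n=\ell(z):=\max_{|z'-z|\le1}n(z')$. Let $N(z)$ be the number of $z'\in\Z^d$ for which $B_{5\ell(z')}(z')$ meets $B_{5\ell(z)}(z)$. Then
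\[
N(z)\le C\ell(z)^d+\sum_{z'}\I_{\{10\ell(z')\ge|z-z'|\}} .
\]
By Minkowski's inequality, the stationary weight $W=\ell^dN$ has all moments. By \eqref{chain}, the discrete gradient satisfies
\begin{equation}\label{weighted}
\sum_z|\nabla\bar v(z)|^2/W(z)\le C\int|\nabla v|^2 .
\end{equation}
Define $r\in(1,2)$ by $1/r=1/q+1/d$. For large $R$, $\nabla\bar v$ vanishes outside $B_{2R}$. The Sobolev inequality on $\Z^d$ and H\"older's inequality give
\[
\|\bar v\|_{\ell^q}\le C\|\nabla\bar v\|_{\ell^r}\le C\Big(\sum_{|z|\le2R}W(z)^{r/(2-r)}\Big)^{1/r-1/2}\|\nabla v\|_2 ,
\]
and \eqref{coarse} follows from the ergodic theorem. For $v(x)=\phi^\e(\e x)$ we have $\bar v(z)-\phi(\e z)\to0$ uniformly. So \eqref{coarse} yields \eqref{sobA}, and hence $A>0$.

If $d\ge3$, let $\theta$ be a deterministic unit flow of finite energy from $0$ to infinity in $\Z^d$. Then $|\bar v(0)|\le\sum|\theta||\nabla\bar v|$. The sum $\sum W|\theta|^2$ has finite expectation, so \eqref{weighted} gives the last assertion.
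\end{proof}

\subsection{The Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{thm:perc}(a)]
Let $q\le3$ be as in Lemma \ref{lem:coarse} and let $\beta>0$ be small. Let $R$ be a power of $2$, let $n=\lceil R^\beta\rceil$, and let $Q_z=z+[0,1)^d$. Put $\gamma=0$ for site percolation and $\gamma=d/2$ for the rain. We claim that almost surely, for large $R$ and all $Q_z$ meeting $B_R$,
\begin{equation}\label{local}
\|v-\bar v(z)\|^2_{L^q(\OO\cap Q_z)}\le n^{C(d)}R^\gamma\int_{B_{30n}(z)}|\nabla v|^2 .
\end{equation}
Summing over $z$ and using \eqref{coarse} then gives, for $v\in H(B_R)$,
\[
\|v\|_q\le C\big(R^{1+d/q-d/2}+R^{\gamma/2+C\beta}\big)\|\nabla v\|_2 .
\]
Since $\gamma<2$, the first term dominates when $q$ is close to $2$ and $\beta$ is small. After rescaling this is \eqref{sob}.

For large $R$ we have $n(z)\le n/4$ for all $|z|\le3R$. In site percolation, (G2) and (G3) join each cube of $\OO$ meeting $Q_z$ to $y_z$ by a chain of at most $Cn^d$ cubes with common faces. The Sobolev--Poincar\'e inequality in these cubes gives \eqref{local}. It remains to treat the rain with $d\le3$.

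\emph{Step 1: the necks.} Discard every ball that is contained in another one. If two remaining balls $B_r(x)$ and $B_{r'}(x')$ meet, they \emph{cross}, meaning that their \emph{depth} $\delta=r+r'-|x-x'|$ lies in $(0,2\min(r,r'))$. Given a ball of radius $r\le n$, the expected number of balls crossing it with depth less than $s$ is at most $Cn^{d-1}\min(s,r)$.

Let $m=R^{-d}n^{-2d}$. By the Mecke formula, the following hold outside an event of probability $CR^dn^{2d-2}m=Cn^{-2}$, for every ball of radius $r\le n$ centered in $B_{2R}$:
\begin{itemize}
\item[(i)] all its crossings have depth at least $m$;
\item[(ii)] if it is crossed by two or more balls, all its crossings have depth at least $m/r$.
\end{itemize}
By the Borel--Cantelli lemma these hold for all large dyadic $R$. In the same way, by a Poisson tail bound, at most $n^{d+1}$ balls meet each $B_{4n}(z)$ with $|z|\le2R$.

\emph{Step 2: the chains.} Let $b_0$ be a ball of $\OO$ meeting $Q_z$. By (G2) and (G3) there are distinct balls $b_0,b_1,\dots$, all meeting $B_{4n}(z)$, such that consecutive ones cross and the last contains the anchor of $z$. Let $r_i$ be their radii and let $K_i=b_i\cap B_{10n}(z)$. If $r_i\le n$ then $K_i=b_i$. Otherwise $K_i$ contains a ball of radius $n$, and hence an anchor. Stop the chain at the first $K_k$ that contains the anchor of some $z'$. Then $r_i\le n$ for $i<k$, and $r_k\ge\eta$.

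Let $b_i$ and $b_{i+1}$ have depth $\delta$ and smaller radius $r$. Then $K_i\cap K_{i+1}$ contains a flat $(d-1)$-dimensional disc $\Sigma_i$ of radius $a_i$, where $a_i^2=r\delta-\delta^2/4\ge r\delta/2$. Use (ii) if the smaller ball is an interior one of the chain, and (i) if it is $b_0$ or $b_k$. In all cases
\begin{equation}\label{neck}
a_i^2\ge c\,m\min(1,r_0).
\end{equation}

\emph{Step 3: the estimate.} Each $K=K_i$ is convex, with $|K|\ge c(\operatorname{diam}K)^d$. Writing $(v)_K$ for the average, \cite[Lemma 7.16]{GT} gives $|v(x)-(v)_K|\le C\int_K|x-y|^{1-d}|\nabla v(y)|\,dy$. For a disc $\Sigma\subset K$ of radius $a$, the average of $|x-\cdot|^{1-d}$ over $x\in\Sigma$ has squared $L^2(K)$ norm at most $C/a$ if $d=3$, and at most $C\log(Cn/a)$ if $d=2$. Together with Young's inequality, this gives
\[
|(v)_\Sigma-(v)_K|^2\le\frac{Cn}a\int_K|\nabla v|^2,\qquad\|v-(v)_K\|^2_{L^q(K)}\le Cn^2\int_K|\nabla v|^2 .
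\]
By \eqref{neck} and the bound $k\le n^{d+1}$,
\[
|(v)_{K_0}-(v)_{K_k}|^2\le n^{C(d)}R^{d/2}\min(1,r_0)^{-1/2}\int_{B_{10n}(z)}|\nabla v|^2 .
\]
In the squared norm of $L^q(b_0\cap Q_z)$, this is multiplied by $|b_0\cap Q_z|^{2/q}\le C\min(1,r_0)^{2d/q}$, which absorbs the singular factor. The $L^q$ estimate above controls $v-(v)_{K_0}$ and $(v)_{K_k}-\bar v(z')$. Finally, \eqref{chain} at scale $6n$ controls $\bar v(z')-\bar v(z)$. Summing over the at most $n^{d+1}$ choices of $b_0$ proves \eqref{local}.
\end{proof}

\subsection{Traps in dimension $d\ge4$}

\begin{proof}[Proof of Theorem \ref{thm:perc}(b)]
After a change of scale, $\nu([1,2])>0$. Split the rain into independent Poisson processes $\Pi^1$ and $\Pi^2$, where $\Pi^2$ consists of a fraction of the balls with radii in $[1,2]$. Take the fraction so small that $\Pi^1$ is still supercritical, and let $\OO^1$ be its unbounded component.

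\emph{Step 1: exposed balls.} Call a ball $b=B_r(x)$ of $\Pi^1$ \emph{exposed} if $r\in[1,2]$, $b\subset\OO^1$, and no other ball of $\Pi^1$ meets
\[
Z=\{y\in B_{10}(x):y_1>x_1\}.
\]
Exposed balls have positive intensity. Indeed, the balls avoiding $Z$ still form an unbounded component, since only finitely many have been removed. By the FKG inequality, with positive probability they also connect it to the lower half of $b$. Independently, with positive probability no ball meets $Z$. The claim follows from the Mecke formula.

Let $V=\{y\in b:\frac14<y_1-x_1<\frac12\}$. By the last assertion of Lemma \ref{lem:coarse} for $\OO^1$, and Poincar\'e's inequality on a finite chain of balls,
\[
\operatorname{cap}V:=\inf\Big\{\int_{\OO^1}|\nabla v|^2:\ v=1\text{ on }V,\ v\text{ has bounded support}\Big\}>0 .
\]
Fix $c_0>0$ so that the exposed balls with $\operatorname{cap}V\ge c_0$ have positive intensity, and keep only those. Let $B$ be a fixed ball. By the ergodic theorem, for large $R$ the set $RB$ contains the sets $Z$ of at least $cR^d$ of them, with centers at mutual distance at least $30$.

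\emph{Step 2: traps.} Let $\delta$ be small. An exposed ball $b$ carries a \emph{$\delta$-trap} $b'=B_{r'}(x')$ if $b'$ is the only ball of $\Pi^2$ meeting $Z$, it crosses $b$ with depth less than $\delta$, and $x'-x$ makes an angle less than $1/10$ with $e_1$. Then $b'\subset Z\cap\{y_1-x_1>3/4\}$. Given $\Pi^1$, these events are independent for our separated balls, and each has probability at least $c\delta$. So for large $R$,
\begin{equation}\label{trapprob}
\PP\big(\text{no $\delta$-trap in }RB\ \big|\ \Pi^1\big)\le\exp(-c\delta R^d).
\end{equation}
The lens $b\cap b'$ lies in a ball $B_a(y_0)$ with $a=C\sqrt\delta$. Let $\zeta=\min\{1,(|y-y_0|/a-1)_+\}$ in $b'$ and $\zeta=0$ elsewhere. Then
\begin{equation}\label{trap}
\zeta\in H(b'),\qquad\int\zeta\ge\int\zeta^2\ge c,\qquad\int|\nabla\zeta|^2\le C\delta^{(d-2)/2}.
\end{equation}

\emph{Step 3: the height.} Take $\delta=R^{-d}\log^2R$. Apply \eqref{trapprob} and the Borel--Cantelli lemma to integer $R$ and rational balls. It follows that almost surely $RD_0$ contains a $\delta$-trap for all large $R$. Let $\tau_{b'}$ be the height of the droplet with base $b'$ in $\OO$. Testing with $\zeta$ gives $(\int\zeta)^2\le\int\tau_{b'}\int|\nabla\zeta|^2$. By \eqref{sand} and comparison, $u^\e(x,t)\ge\tau^\e_{D_0}(x)\ge R^{-2}\tau_{b'}(Rx)$. Hence
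\[
\|u^\e(\cdot,t)\|_{L^p(\Oe)}\ge cR^{-2-d/p}\,\delta^{-(d-2)/2}.
\]
This tends to infinity, because $d(d-2)/2>2+d/p$ for $d\ge4$ and $p>2$.

\emph{Step 4: the height in front of a trap.} Let $\tau(y)=R^2\tau^\e_U(y/R)$ and $M=\kappa R^d$, where $\kappa>0$ is fixed. The function $\min\{R^2\tau_U^\e/M,1\}$ has Dirichlet energy at most $R^2|U|/M\to0$ in $\Oe$. By Proposition \ref{prop:linear}(b), $|\{\tau>M\}|=o(R^d)$. Testing with $v=\min\{(\tau/M-1)_+,1\}$ gives
\[
\int|\nabla v|^2\le M^{-1}|\{\tau>M\}|\to0 .
\]
So for large $R$, $v$ is not identically $1$ on any of our bands $V$. That is, $\inf_V\tau\le2M$.

If $Z\subset RU$, then $-\Delta\tau=1$ in $b\cap\{0<y_1-x_1<3/4\}$, with the Neumann condition on the spherical part of the boundary. Reflection in the sphere and Moser's Harnack inequality give $\sup_V\tau\le C(\inf_V\tau+1)$. As $\kappa$ is arbitrary, almost surely $\sup_V\tau=o(R^d)$, uniformly over these exposed balls.

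\emph{Step 5: dry points.} Let $B$ be a ball whose concentric double lies in $D_t\setminus\overline{D_0}$. Let $\delta=KR^{-d}$ with $K$ fixed, and suppose that $RB$ contains a $\delta$-trap. The function $g(y)=R^2w^\e(y/R,t)$ satisfies $0\le g\le\tau$, and $\Delta g=e^{-t}\I_{\{g>0\}}$ in $Z$. The band $V$ separates $b'$ and the top of $b$ from the rest of $\OO$. By comparison, $g\le m:=\sup_V\tau$ in $b'$. Testing with $\zeta^2g$ gives $\|\zeta\nabla g\|_2\le2m\|\nabla\zeta\|_2$. Testing with $\zeta^2$ and using \eqref{trap} and $d\ge4$, we find
\[
e^{-t}\int_{\{g>0\}}\zeta^2\le4m\|\nabla\zeta\|_2^2\le CmKR^{-d}\to0 .
\]
So the trap contains dry points for large $R$. Since $K$ is arbitrary, \eqref{trapprob} shows that $B\cap\Oe$ contains dry points with probability tending to one. It contains wet points by Theorem \ref{thm:measure}. For small $\e$, (G2) and (G3) join any two points of $B\cap\Oe$ inside the double of $B$, by way of neighboring anchors. So $\Gamma^\e_t$ meets the double of $B$ with probability tending to one.
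\end{proof}

\appendix

\section{Construction of solutions to the obstacle problem}\label{app:flow}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
We omit $\e$. The functional \eqref{energy} is strictly convex and coercive, and it does not increase when $w$ is replaced by $w_+$. So it has a unique minimizer, which is nonnegative and vanishes for $t=0$. The minimizer is characterized by $-\Delta w=\I_{D_0}-e^{-t}\rho$ in $U$, with $0\le\rho\le1$ and $\rho=1$ on $\{w>0\}$. For $t>0$, the interior strong maximum principle gives $w>0$ in $D_0$. Since $\Delta w=0$ a.e.\ on $\{w=0\}$, we get $\rho=0$ there. This is \eqref{obst}.

By comparison, $w$ increases with $t$ and with $D_0$. Inequality \eqref{kato} with $k=0$ gives \eqref{vol}, and a cutoff equal to $1$ on $D_t$ gives the case of equality. The function $u_{s,t}\ge0$ belongs to $H(D_t)$. By \eqref{obst} it satisfies $-\Delta u_{s,t}\le1$ in $U$, with equality on $D_s$. Testing with $(u_{s,t}-\tau_{D_t})_+$ and with $(\tau_{D_s}-u_{s,t})_+$ gives \eqref{sand}.
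\end{proof}

For the limit problem with base $E=\{A^{-1}x\cdot x<r^2\}$, the solution is radial after a linear change of variables, and its wet set is $e^{t/d}E$. By monotonicity in $D_0$, we have $\overline{D_T}\subset U$ for all sufficiently large $U$.

To compare with \cite{GK}, let $p=\int_0^tu\,ds=e^tw-\int_0^te^sw\,ds$. Then $\{p(\cdot,t)>0\}=D_t$, and \eqref{obst} becomes
\[
-\Delta p=\I_{D_0}-\I_{D_t}+\int_0^t\I_{D_s}\,ds,
\]
which is the auxiliary problem of \cite{GK}. Conversely, if $p\ge0$ is a nondecreasing solution of that problem, then $e^{-t}p+\int_0^te^{-s}p\,ds$ solves \eqref{obst} and therefore equals $w$. Thus $u=\partial_t^-p$ is the solution of \cite[Theorem 6.1]{GK}.

\section{Connectivity of the clusters}\label{app:conn}

We use the following known results. In the first three, $\lambda_c$ is the percolation threshold for a finite measure on the radii.
\begin{itemize}
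\item[(P1)] If $\int r^d\,d\nu<\infty$ and $\lambda>\lambda_c(\nu)$, then for some $L$ the balls of radius at most $L$ centered in $\R^2\times[-L,L]^{d-2}$ percolate \cite[Theorem 1.4]{DT}.
\item[(P2)] $\lambda_c$ is continuous under weak convergence of uniformly bounded radius laws \cite[Theorem 3.7]{MR}.
\item[(P3)] For $d=2$, bounded radii and $\lambda>\lambda_c$, the probability of an uncovered path from $0$ to $\partial B_n$ decays exponentially in $n$ \cite[Theorem 1.2]{ATT}.
\item[(P4)] Supercritical site percolation percolates in sufficiently thick slabs if $d\ge3$ \cite{GM}. If $d=2$, the diameters of the $*$-connected clusters of discarded sites have exponential tails \cite{Ke}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
We treat the rain first. By (P1), (P2) and scaling, there are $\lambda'<\lambda$ and $\theta\in(0,1)$ such that, at intensity $\lambda'$, the balls with radii in $[\theta,1/\theta]$ remain supercritical after each is shrunk by the factor $1-\theta$. Split the balls with radii in this interval into independent processes $\Pi'$ and $\Pi''$, of intensities $\lambda'$ and $\lambda-\lambda'$. Let $X'$ be the union of all their shrunken balls. Let $Y$ be the union of the unbounded components formed by the shrunken balls of $\Pi'$, and let $\eta=\theta^2$.

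Suppose that $d=2$. By the FKG inequality, (P3) also holds for paths starting anywhere in a unit disc. By planar duality, except with exponentially small probability the shrunken balls of $\Pi'$ contain a circuit in each annulus $B_{2^{j+1}n}\setminus B_{2^jn}$, $j\ge-1$, and paths linking consecutive circuits. These circuits lie in $Y$, which gives (G1)--(G3).

Now let $d\ge3$. Let $S_j=\{jM\le x_1<(j+1)M\}$, and let $Y_j\subset Y$ be defined like $Y$, using only balls centered in $S_j$. By (P1) and ergodicity, we can fix $M\ge2/\theta$ so that $Y_j\ne\emptyset$ almost surely.

\emph{Proof of (G1).} The sets $Y_j$ are independent, and $Y_j$ misses $B_{s/2}(jMe_1)$ with a probability $\pi(s)$ that tends to $0$ as $s\to\infty$. Hence
\begin{equation}\label{dense}
\PP(Y\cap B_s=\emptyset)\le\pi(s)^{s/(4M)} .
\end{equation}

\emph{Proof of (G2).} We follow the sprinkling argument of Benjamini and Tassion \cite{BT}. Let $s=\sigma\log n$, with $\sigma$ so small that a segment of length $2s$ is covered by shrunken balls of $\Pi''$ with probability at least $n^{-1/4}$. By \eqref{dense}, with probability $1-O(n^{-k})$ every point of $B_{4n}$ is within distance $s$ of $Y$. We may also assume that at most $n^{d+1}$ balls of $\Pi'$ meet $B_{4n}$. Condition on such a $\Pi'$. Then $Y\cap B_{4n}$ has at most $n^{d+1}$ components, and each reaches $\partial B_{4n}$.

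We group the components into classes in stages, starting from singletons. Let $r_j=3n-j\sqrt n$, and let $N_j$ be the number of classes at stage $j$ that meet $B_{r_j}$. Suppose that two or more of them meet $B_{r_{j+1}}$, and let $\mathcal C$ be any one of these. Take at least $\sqrt n/(20s)$ spheres about the origin, with radii in $(r_{j+1},r_j)$ that are $10s$ apart from one another and from the endpoints. Each sphere is connected, meets $\mathcal C$ and another class, and is covered by the $s$-neighborhoods of the classes. So it has a point within distance $s$ of both $\mathcal C$ and some other class, which then meets $B_{r_j}$. Join the two by a segment within distance $s$ of that point, and merge them if the segment is covered by shrunken balls of $\Pi''$.

These events are independent for different spheres, and independent of the earlier stages. So every such $\mathcal C$ is merged, except with probability $n^{d+1}\exp(-n^{1/4}/(20s))$. In that case $N_{j+1}\le\max(1,N_j/2)$. After $C\log n$ stages only one class meets $B_{2n}$.

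\emph{Proof of (G3).} Let $\Lambda=(-n/d,n/d)^d$. At step $j$, reveal all balls except those of $\Pi'$ centered in $\{x_1\ge jM\}$. Start at a fixed $j_0$ so large that every ball meeting $B_d$ is revealed, and let $b$ be such a ball. Let $\mathcal C_j$ be the component containing $b\cap\Lambda$ of the intersection of $\Lambda$ with the revealed balls. Let $\mathcal T_j$ be the set of possible balls of $\Pi'$ that are centered in $S_j$ and meet $\mathcal C_j$. There is $\alpha>0$ such that $\mathcal T_j$ has intensity at least $\alpha$ whenever $\mathcal C_j$ meets $\{x_1=jM\}$.

If the intensity is less than $\alpha$, then $\mathcal C_j\subset\{x_1<jM\}$. With conditional probability at least $e^{-\alpha}$ no new ball meets $\mathcal C_j$, and then it is a whole component of $X\cap\Lambda$. Otherwise, take a subset of $\mathcal T_j$ of intensity $\alpha$, and let $N$ count the balls of $\Pi'$ in it whose shrunken versions lie in $Y_j$. By the FKG inequality, a shrunken ball added anywhere in $S_j$ is connected to infinity within that slab with probability at least $c$. The Mecke formula gives $\E N\ge c\alpha$, while $\E N^2\le\alpha+\alpha^2$. So $N>0$ with conditional probability bounded below, and then $b$ is joined to $Y$ in $X\cap B_{2n}$.

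It follows that the component of $b$ in $X\cap\Lambda$ reaches the face $x_1=n/d$, without being so joined to $Y$, with probability at most $Ce^{-cn}$. Sum over the $2d$ faces and over the balls meeting $B_d$, whose expected number is finite. This proves (G3).

For site percolation, let $X'$ be the union of the segments joining the centers of adjacent kept cubes. Let $Y$ be the unbounded part of the corresponding graph at a parameter $\mathsf p'\in(\mathsf p_c,\mathsf p)$, in the monotone coupling, and let $\eta=1/2$. The planar case, (G1) and (G2) are proved as above, using (P4) and lattice paths in place of segments. For (G3), reveal the sites slab by slab. If $\mathcal C_j$ has no site adjacent to $S_j$, it is a whole component. Otherwise the adjacent site of $S_j$ lies in $Y_j$ with probability bounded below, and we conclude as before.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} F. Abedin and W. M. Feldman, Quantitative convergence of the ``bulk'' free boundary in an oscillatory obstacle problem, arXiv:2208.04923.
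\bibitem{ATT} D. Ahlberg, V. Tassion and A. Teixeira, Sharpness of the phase transition for continuum percolation in $\R^2$, \emph{Probab. Theory Related Fields} 172 (2018); arXiv:1605.05926.
\bibitem{AK} G. Aleksanyan and T. Kuusi, Quantitative homogenization for the obstacle problem and its free boundary, arXiv:2112.10879.
\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, 2002.
\bibitem{AD} S. Armstrong and P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{AV} S. Armstrong and R. Venkatraman, Quantitative homogenization and large-scale regularity of Poisson point clouds, arXiv:2309.12900.
\bibitem{BMM} R. Bazaes, A. Mielke and C. Mukherjee, Hamilton--Jacobi--Bellman equations in random geometries: homogenization on continuum percolation clusters, arXiv:2208.07269.
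\bibitem{BT} I. Benjamini and V. Tassion, Homogenization via sprinkling, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{BBHK} N. Berger, M. Biskup, C. Hoffman and G. Kozma, Anomalous heat-kernel decay for random walk among bounded random conductances, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008).
\bibitem{DT} B. Dembin and V. Tassion, Almost sharp sharpness for Poisson Boolean percolation, arXiv:2209.00999.
\bibitem{DLYY} H. Duminil-Copin, C. Lucas, A. Yadin and A. Yehudayoff, Containing internal diffusion limited aggregation, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{EJ} C. M. Elliott and V. Janovsk\'y, A variational inequality approach to Hele-Shaw flow with a moving boundary, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 88 (1981).
\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).
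\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of percolation is well behaved, \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).
\bibitem{GK} N. Guillen and I. Kim, Quasistatic droplet percolation, arXiv:1303.1736.
\bibitem{HFS} B. I. Halperin, S. Feng and P. N. Sen, Differences between lattice and continuum percolation transport exponents, \emph{Phys. Rev. Lett.} 54 (1985).
\bibitem{He} M. Heida, Stochastic homogenization on perforated domains I: extension operators, arXiv:2105.10945.
\bibitem{Ke} H. Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.
\bibitem{KM} I. C. Kim and A. Mellet, Homogenization of a Hele-Shaw problem in periodic and random media, \emph{Arch. Ration. Mech. Anal.} 194 (2009).
\bibitem{MR} R. Meester and R. Roy, \emph{Continuum Percolation}, Cambridge University Press, 1996.
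\bibitem{MPQ} A. Mellet, B. Perthame and F. Quir\'os, A Hele-Shaw problem for tumor growth, \emph{J. Funct. Anal.} 273 (2017).
\bibitem{T1} Y. Takeuchi, Quenched invariance principle for a reflecting diffusion in a continuum percolation cluster, arXiv:2204.01288.
\bibitem{T2} Y. Takeuchi, Local central limit theorem for reflecting diffusions in a continuum percolation cluster, arXiv:2310.05482.
\bibitem{ZP} V. V. Zhikov and A. L. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006), 19--67.
\end{thebibliography}
\end{document}
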